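\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\def\remark{\smallskip\noindent\textbf{Remark.} }
\def\proof{\smallskip\noindent{\it Proof. \ }}
\def\done{$\enspace\square$\medskip}

\def\C{\mathbb C}
\def\OO{\mathbb O}
\def\cL{{\cal L}}
\def\cH{{\cal H}}
\def\cF{{\cal F}}
\def\cO{{\cal O}}
\def\sH{{\mathsf H}}
\def\n{{\mathfrak n}}
\newcommand{\gd}{\check{\mathfrak g}}
\newcommand{\hd}{\check{\mathfrak t}}
\newcommand{\Gd}{\check G}
\newcommand{\Bd}{\check B}
\newcommand{\tN}{\widetilde{\cal N}}
\newcommand{\Gr}{{\mathsf{Gr}}}
\newcommand{\IH}{\mathit{IH}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Kos}{Kos}
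\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\title{\textbf{Loop Grassmannian cohomology, the principal nilpotent
and atomic decomposition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
View an irreducible representation $V_\lambda$ of a complex simple Lie algebra as
a module over the centralizer of a principal nilpotent. By a theorem of Ginzburg,
conjectured by Peterson, the submodule generated by the lowest weight vector is
the cohomology ring of a $G[[z]]$-orbit closure $X_\lambda$ in the loop
Grassmannian of the dual group. This submodule is the first term of a canonical
filtration of $V_\lambda$, and we describe all the graded pieces. In types
$A,B,C,F,G$ each piece is a direct sum of cohomology rings $H^\bullet(X_\mu)$,
with explicit multiplicities. In types $D$ and $E$ this fails, and each piece is
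the kernel of a surjection between two explicit sums of this kind.

It follows that Lascoux's atomic positivity of Kostka--Foulkes polynomials holds
for every Dynkin diagram without a branch node. In the last section we extend
these descriptions, including Peterson's, to arbitrary Schubert varieties in the
loop Grassmannian.
\end{abstract}

\section{Main results.}\label{main}

This note concerns the structure of an irreducible representation as a module
over the centralizer of a principal nilpotent. Peterson's conjecture, proved in
\cite{G3}, expresses one cyclic submodule through the ordinary cohomology of a
Schubert variety. That submodule has one dimension for each weight, so it is
usually a small part of the representation. We account for the remaining part
in the same terms.

We begin with an elementary geometric statement. All cohomology has complex
coefficients. Let $X$ be a projective variety stratified by affine cells. Call a
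bounded complex of sheaves on $X$ {\it even} if its cohomology sheaves are
constant of finite rank on each cell and vanish in odd degrees.

\begin{theorem}\label{general}
Let $\cL$ be an even complex such that the map
$H^\bullet(X,\cL)\to\cH^\bullet_x\cL$ is surjective for all $x\in X$. Let
$v_1,\dots,v_m$ be homogeneous generators of the $H^\bullet(X)$-module
$H^\bullet(X,\cL)$, listed by non-decreasing degree, and let $M_j$ be the
submodule generated by $v_1,\dots,v_j$. Let $Y_j$ be the set of points at which
the germ of $v_j$ is not a linear combination of the germs of
$v_1,\dots,v_{j-1}$. Then $Y_j$ is a closed union of cells, and there is a module
isomorphism
$$M_j/M_{j-1}\simeq H^\bullet(Y_j),\qquad v_j\mapsto 1 .$$
\end{theorem}

For the intersection complex of a Schubert variety one may take $v_1=1$, and then
$Y_1=X$. So the case $j=1$ is the injectivity of
$H^\bullet(X)\to\IH^\bullet(X)$ proved in \cite{G3}. (Weber \cite{We} later found
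the kernel of this map for any complete variety.) The real problem is to
determine the other varieties $Y_j$, and to decide whether they can be taken to be
Schubert varieties again.

\medskip
We now fix notation. Let $G$ be a complex simple group of adjoint type, with a
maximal torus $T$. Let $\gd$ be the Langlands dual Lie algebra, with Cartan
subalgebra $\hd$, simple roots $\alpha_i$ and Weyl group $W$. Fix a principal
$\mathfrak{sl}_2$-triple $\langle h,e,f\rangle$ with $h\in\hd$ and with $e$ a sum
of simple root vectors. Put $U=U(\gd^e)$.

We label the $G[[z]]$-orbits $\OO_\mu\subset G((z))/G[[z]]$ by {\it dominant}
weights of $\gd$, and write $X_\mu=\overline{\OO}_\mu$. Thus $X_\mu\subset X_\nu$
if and only if $\mu\le\nu$, that is, $\nu-\mu$ is a sum of simple roots. The
number of these roots is denoted $\hgt(\nu-\mu)$. Let $V_\mu$ be the irreducible
$\gd$-module with highest weight $\mu$, and $v_\mu$ its {\it lowest} weight
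vector.

Fix a dominant weight $\lambda$, and let $\Gr$ be the connected component of the
loop Grassmannian that contains $X_\lambda$. The letters $\mu,\nu,\eta$ will
denote weights congruent to $\lambda$ modulo the root lattice. By \cite{G2} there
are compatible isomorphisms $H^\bullet(\Gr)\simeq U$ and
$\IH^\bullet(X_\lambda)\simeq V_\lambda$. Here $\IH^{2d}$ corresponds to the
vectors of {\it level} $d$, those whose weights lie at height $d$ above the
lowest weight. Peterson's conjecture \cite[Theorem 1.5]{G3} is the isomorphism
\begin{equation}\label{peterson}
U\cdot v_\lambda\,=\,U/\Ann_U(v_\lambda)\,\simeq\,H^\bullet(X_\lambda).
\end{equation}
Let $F_dV_\lambda$ be the $U$-submodule generated by all vectors of level
$\le d$, and put $\gr_dV_\lambda=F_dV_\lambda/F_{d-1}V_\lambda$, graded so that
its generators have degree $0$. The filtration is exhaustive, and
(\ref{peterson}) computes $\gr_0V_\lambda$.

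To describe the other pieces we use Lusztig's $q$-analogue of weight
multiplicity. For any weight $\eta$ set
$$m_\lambda^\eta(q)=\sum_{w\in W}\det(w)\,\wp_q\bigl(w(\lambda+\rho)-\eta-\rho\bigr),
\qquad P_\eta(t)=t^{\hgt(\lambda-\eta)}\,m_\lambda^\eta(t^{-1}),$$
where $\rho$ is half the sum of the positive roots, and the coefficient of $q^k$
in $\wp_q(\beta)$ counts the partitions of $\beta$ into $k$ positive roots. The
polynomial $P_\eta$ has constant term $1$ if $\eta\le\lambda$ and is zero
otherwise. Also $P_\eta(1)=\dim V_\lambda(\eta)$. For a set $S$ of roots put
$$P_\eta^{\,S}=\sum_{K\subset S}(-1)^{|K|}P_{\eta+\beta_K},
\qquad\mbox{where }\ \beta_K=\sum_{\beta\in K}\beta .$$

For dominant $\mu$, let $\Cov(\mu)$ be the set of all $\beta$ such that
$\mu+\beta$ is minimal among the dominant weights $>\mu$. By Stembridge
\cite{St}, every such $\beta$ is a positive root. We call $\mu$ {\it branched} if
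the Dynkin diagram has a node $c$ with three neighbours,
$\langle\mu,\alpha_c^\vee\rangle=1$, and there are three distinct roots
$\beta_1,\beta_2,\beta_3\in\Cov(\mu)$ with
$\langle\beta_k,\alpha_c^\vee\rangle=-1$. In that case we put
$$\mu'=\mu+\beta_1+\beta_2+\beta_3+\alpha_c,\qquad
S(\mu)=\bigl(\Cov(\mu)\setminus\{\beta_1,\beta_2,\beta_3\}\bigr)\cup\{\alpha_c\}.$$
Define polynomials $a_\mu=\sum_d a_{\mu,d}\,t^d$ and $b_\mu=\sum_d b_{\mu,d}\,t^d$ by
\begin{equation}\label{ab}
a_\mu=P_\mu^{\,\Cov(\mu)},\qquad
b_\mu=\begin{cases} t\cdot P_{\mu'}^{\,S(\mu)}&\mbox{if $\mu$ is branched,}\\
0&\mbox{otherwise.}\end{cases}
\end{equation}
Our main result is

\begin{theorem}\label{mainthm}
The integers $a_{\mu,d}$ and $b_{\mu,d}$ are non-negative. For every $d$ there is
an exact sequence of graded $U$-modules, with sums over dominant $\mu\le\lambda$,
$$0\to\gr_dV_\lambda\to\bigoplus_\mu H^\bullet(X_\mu)^{\oplus a_{\mu,d}}
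\to\bigoplus_\mu H^\bullet(X_\mu)^{\oplus b_{\mu,d}}\to0 .$$
In particular, in types $A$, $B$, $C$, $F_4$ and $G_2$,
$$\gr_dV_\lambda\,\simeq\,\bigoplus_\mu H^\bullet(X_\mu)^{\oplus a_{\mu,d}}
\,\simeq\,\bigoplus_\mu\,(U\cdot v_\mu)^{\oplus a_{\mu,d}} .$$
\end{theorem}

For $d=0$ the only non-zero multiplicity is $a_{\lambda,0}=1$, and the theorem
reduces to (\ref{peterson}). For $\mathfrak{sl}_3$ it gives
$\gr_dV_\lambda\simeq H^\bullet(X_{\lambda-d\rho})$ as long as $\lambda-d\rho$ is
dominant, and $0$ afterwards.

The last term of the sequence is exactly the obstruction to a decomposition.

\begin{corollary}\label{criterion}
For a given $\lambda$ the following are equivalent.

{\rm(a)} Each $\gr_dV_\lambda$ is a direct sum of graded modules
$H^\bullet(X_\mu)$, $\mu\le\lambda$.

{\rm(b)} Generators of $\IH^\bullet(X_\lambda)$ in Theorem \ref{general} can be
chosen so that all the varieties $Y_j$ are irreducible.

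{\rm(c)} $b_\mu(1)=0$ for all branched $\mu$.

\noindent
These conditions hold for all $\lambda$ if and only if the Dynkin diagram has no
branch node.
\end{corollary}

\begin{corollary}\label{atomic}
Define the atomic polynomials $A_{\lambda\mu}$ by
$m_\lambda^\nu(q)=\sum_{\mu\ge\nu}q^{\hgt(\mu-\nu)}A_{\lambda\mu}(q)$, where $\mu$
and $\nu$ are dominant. Then
$A_{\lambda\mu}(q)=q^{\hgt(\lambda-\mu)}(a_\mu-b_\mu)(q^{-1})$. Hence
$A_{\lambda\mu}$ has non-negative coefficients whenever $\mu$ is not branched, and
in particular always in types $A$, $B$, $C$, $F_4$, $G_2$.
\end{corollary}

Finally, we drop the requirement that the variety be $G[[z]]$-stable. Let
$Z\subset X_\lambda$ be a non-empty closed union of orbits of the Iwahori
subgroup, for instance any Schubert variety. The $T$-fixed points of $X_\lambda$
are the points $z^\nu$, where $\nu$ is a weight of $V_\lambda$. Put
$$N_Z=\lim_{s\to\infty}\ \exp(se)\cdot\bigoplus_{z^\nu\notin Z}V_\lambda(\nu),
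\qquad V_Z=V_\lambda/N_Z ,$$
the limit being taken in the Grassmannian of subspaces of $V_\lambda$.

\begin{theorem}\label{schubert}
The space $N_Z$ is a graded $U$-submodule. If $v_Z$ is the image of $v_\lambda$
in $V_Z$, then restriction to $Z$ induces a graded algebra isomorphism
$$H^\bullet(Z)\simeq U/\Ann_U(v_Z).$$
More generally, the exact sequence of Theorem \ref{mainthm} holds with $V_Z$ in
place of $V_\lambda$ and $X_\mu\cap Z$ in place of $X_\mu$.
\end{theorem}

Equivariant forms of (\ref{peterson}) come from \cite{BF}, see \cite{Ha}. The
integral homology of the whole Grassmannian is described in \cite{YZ}. Positivity
of $A_{\lambda\mu}$ in type $A$ is due to Lascoux \cite{La} and Shimozono
\cite{Sh}; see also \cite{Pa,LPP}. Lecouvey and Lenart \cite{LL} posed the problem
in all types. They proved positivity at $q=1$ in a stable range of the classical
types and found a negative coefficient in type $D_4$. They also proposed the
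geometric interpretation by a refinement of the truncation filtration on
$\IH^\bullet(X_\lambda)$, which Theorem \ref{mainthm} establishes. Rank two is
accessible to direct computation; see \cite{PT} for $C_2$. To our knowledge the
module statement for $d>0$ is new even in type $A$, and Corollary \ref{atomic} is
new in types $B_n$, $C_n$ ($n\ge3$) and $F_4$. We do not determine the extensions
between the modules $\gr_dV_\lambda$.

\section{Proof of Theorem \ref{general}.}\label{proof1}

A constant sheaf on an affine cell has compactly supported cohomology in a single
even degree. Filtering by cells and by truncations, we see that an even complex
has no hyper-cohomology in odd degrees. So a distinguished triangle of even
complexes gives a short exact sequence of $H^\bullet(X)$-modules. In particular
$H^\bullet(X)\to H^\bullet(Y)$ is onto for any closed union of cells $Y$, and we
have exact sequences
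\begin{equation}\label{trunc}
0\to H^\bullet(X,\tau_{\le2d-2}\cL)\to H^\bullet(X,\tau_{\le2d}\cL)\to
H^{\bullet-2d}(X,\cH^{2d}\cL)\to0 .
\end{equation}
Thus the middle terms form an increasing filtration of $H^\bullet(X,\cL)$.

Let $v_k,\dots,v_l$ be the generators of degree $2d$. They lie in the middle term
of (\ref{trunc}), and map to sections $s_k,\dots,s_l$ of $\cH^{2d}\cL$. Classes of
positive degree in $H^\bullet(X)$ act by zero on $\cH^\bullet_x\cL$. So, by the
surjectivity assumption, these sections span every stalk of $\cH^{2d}\cL$.

Let $\cF_j\subset\cH^{2d}\cL$ be the subsheaf generated by $s_k,\dots,s_j$, with
$\cF_{k-1}=0$. It is constant on each cell, and $\cF_l=\cH^{2d}\cL$. The quotient
$\cF_j/\cF_{j-1}$ is generated by one section, whose support is $Y_j$. Hence $Y_j$
is a closed union of cells and $\cF_j/\cF_{j-1}=\C_{Y_j}$.

Let $M'_j$ be the preimage of $H^{\bullet-2d}(X,\cF_j)$ in the middle term of
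(\ref{trunc}). As $d$ varies we get a filtration of $H^\bullet(X,\cL)$ with
$M'_j/M'_{j-1}\simeq H^\bullet(Y_j)$, and $v_j$ maps to $1$. Since $1$ generates
$H^\bullet(Y_j)$, induction on $j$ gives $M'_j=M_j$.\done

The proof shows that $H^\bullet(X,\tau_{\le2d}\cL)$ is the submodule generated by
the classes of degree $\le2d$. With $\gr_d$ defined as in \S\ref{main}, this gives
\begin{equation}\label{grd}
\gr_dH^\bullet(X,\cL)\simeq H^\bullet(X,\cH^{2d}\cL).
\end{equation}

\section{The loop Grassmannian.}\label{loop}

Let $\cL=IC(X_\lambda)$, normalized to be the constant sheaf in degree $0$ on
$\OO_\lambda$, and put $n=\dim X_\lambda$. The Iwahori orbits stratify $X_\lambda$
by affine cells, and $U\to H^\bullet(X_\lambda)$ is onto. In this section we
describe the sheaves $\cH^{2d}\cL$ by means of line bundles on the Springer
resolution. The following facts are known.

\begin{theorem}\label{known}
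{\rm(i) (\cite{KL,Lu})} The complex $\cL$ is even. Its cohomology sheaves are
locally constant on each $\OO_\mu$, of total rank $\dim V_\lambda(\mu)$.

{\rm(ii) (\cite{G1}, \cite[Theorem 1.10.3]{G2})} Every $U$-module map
$V_\mu\to V_\lambda$ is induced on hyper-cohomology by an element of
$\bigoplus_k\Hom_{D^b(\Gr)}(IC(X_\mu),\cL[k])$.
\end{theorem}

Let $\Gd$ be the simply connected group with Lie algebra $\gd$. Let $\Bd$ be the
Borel subgroup whose nilradical $\n$ contains $e$, and put
$\tN=\Gd\times_{\Bd}\n$. For a weight $\eta$, let $\cO(\eta)$ be the line bundle on
$\tN$ whose sections are the functions on $\Gd\times\n$ with
$F(gb^{-1},b\xi)=\eta(b)^{-1}F(g,\xi)$. For dominant $\mu$, the sections of
$\cO(\mu)$ that do not depend on $\xi$ form a copy of $V_\mu^*$. Call $\eta$
{\it admissible} if $\langle\eta,\gamma^\vee\rangle\ge-1$ for all positive roots
$\gamma$.

\begin{theorem}[Broer {\cite[Theorem 2.4, Proposition 2.6]{Bro}}]\label{broer}
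{\rm(i)} If $\eta$ is admissible, then $H^i(\tN,\cO(\eta))=0$ for $i>0$.

{\rm(ii)} If $\mu$ is dominant, then the multiplication map
$\C[\gd]\otimes V_\mu^*\to H^0(\tN,\cO(\mu))$ is onto.
\end{theorem}

For a $\Gd$-equivariant coherent sheaf $\cF$ on $\tN$ put
$\sH^i(\cF)=(V_\lambda\otimes H^i(\tN,\cF))^{\Gd}$, and write
$\sH^i(\eta)=\sH^i(\cO(\eta))$. Scaling of $\n$ defines a polynomial degree on
$\sH^i(\eta)$. We say that the part of degree $k$ has {\it codegree}
$d=\hgt(\lambda-\eta)-k$, and use the same convention for restrictions of
$\cO(\eta)$ to $\Gd\times\C^*$-stable subschemes. By the Borel--Weil--Bott
theorem, see \cite{He,Bry},
\begin{equation}\label{euler}
\sum_{i,d}(-1)^i\dim\sH^i(\eta)_d\cdot t^d=P_\eta(t).
\end{equation}

The space $\sH^0(\eta)$ consists of the polynomial maps $\phi:\n\to V_\lambda$ with
$\phi(b\xi)=\eta(b)^{-1}b\,\phi(\xi)$. As the orbit $\Bd\cdot e$ is dense in $\n$,
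the map $\phi\mapsto\phi(e)$ identifies $\sH^0(\eta)$ with a subspace
$C(\eta)\subset V_\lambda$. If $\phi$ has codegree $d$, then $h$ acts on $\phi(e)$
by $\lambda(h)-2d$. Therefore
$$C(\eta)=\bigoplus_d C_d(\eta),\qquad C_d(\eta)\subset\IH^{2n-2d}(X_\lambda).$$

Let $\xi_i$ be the $\alpha_i$-coordinate on $\n$, normalized by $\xi_i(e)=1$. It is
an invariant section of $\cO(-\alpha_i)$. For $\beta=\sum n_i\alpha_i$ with
$n_i\ge0$, put $\xi^\beta=\prod\xi_i^{n_i}$. The map
$\xi^\beta:\cO(\eta+\beta)\to\cO(\eta)$ preserves codegree, and induces an
inclusion $C(\eta+\beta)\subset C(\eta)$ of subspaces of $V_\lambda$.

The hyperplane $\xi_i=0$ is the nilradical $\n_i$ of a minimal parabolic subgroup
$\check P_i$. So the divisor $D_i=\{\xi_i=0\}\subset\tN$ is a
$\mathbb P^1$-bundle over $\Gd\times_{\check P_i}\n_i$. Its relative canonical
bundle is $\cO(-\alpha_i)$, and $\cO(\eta)$ has degree
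$\langle\eta,\alpha_i^\vee\rangle$ on its fibers.

\begin{proposition}\label{stalk}
For $x\in\OO_\mu$ the map $\IH^{2d}(X_\lambda)\to\cH^{2d}_x\cL$ is onto. Its kernel
is the annihilator of $C_d(\mu)$ under the Poincar\'e pairing.
\end{proposition}

\proof
Let $C'$ be the image of $H^\bullet(i_x^!\cL)\to H^\bullet(X_\lambda,\cL)=V_\lambda$.
By Verdier duality this map is the transpose of restriction to the stalk. So $C'$
is the annihilator of the kernel of that restriction. By Theorem \ref{known}(i),
$\dim C'\le\dim V_\lambda(\mu)$, with equality only if the restriction is onto. On
the other hand, $\dim C(\mu)=\dim V_\lambda(\mu)$ by Theorem \ref{broer}(i) and
(\ref{euler}). So it suffices to show that $C(\mu)\subset C'$.

Let $\phi\in\sH^0(\mu)$, and let $v^+\in V_\mu$ be a highest weight vector. By
Theorem \ref{broer}(ii) there is a $\Gd$-equivariant polynomial map
$\Psi:\gd\to\Hom(V_\mu,V_\lambda)$ with $\phi(\xi)=\Psi(\xi)v^+$. The operator
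$\Psi(e)$ commutes with $\gd^e$, so by Theorem \ref{known}(ii) it is induced by
morphisms $IC(X_\mu)\to\cL[k]$. The vector $v^+$ spans the top degree of
$\IH^\bullet(X_\mu)$. It lies in the image of $H^\bullet(i_x^!IC(X_\mu))$, by
duality with the isomorphism $\IH^0(X_\mu)\simeq\cH^0_xIC(X_\mu)$. Hence
$\phi(e)=\Psi(e)v^+$ lies in $C'$.\done

\remark
Surjectivity onto stalks is known for all Schubert varieties \cite{G1,BM}. The
relation of costalks to line bundles on $\tN$ is also known, see
\cite{Bry,G2,GR}. We gave the argument because we need the relative position of
the subspaces $C(\mu)$ for all $\mu$ at once.$\enspace\lozenge$

\section{Koszul complexes and proof of Theorem \ref{mainthm}.}\label{koszul}

We will compute the minimal projective resolution of the family of subspaces
$C(\mu)$, viewed as a representation of the poset of dominant weights. We first
recall two standard facts, cf.\ \cite{Bro,St}.

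\begin{lemma}\label{lattice}
{\rm(i)} For any weight $\eta$ there is a least dominant weight $\eta^*\ge\eta$,
and $C(\eta)=C(\eta^*)$.

{\rm(ii)} Distinct roots in $\Cov(\mu)$ have disjoint supports.
\end{lemma}

\proof
(i) Suppose that $\langle\eta,\alpha_i^\vee\rangle<0$. Any dominant $\nu\ge\eta$
has $\langle\nu-\eta,\alpha_i^\vee\rangle>0$, so $\nu\ge\eta+\alpha_i$. Moreover,
every section of $\cO(\eta)$ vanishes on $D_i$, which is covered by lines of
negative degree. So $C(\eta)=C(\eta+\alpha_i)$. Replace $\eta$ by $\eta+\alpha_i$
and repeat. The process stops, since some dominant weight lies above $\eta$.

(ii) Write two dominant weights in the basis of simple roots, and take the minimum
of each coordinate. The result is dominant, because
$\langle\alpha_j,\alpha_i^\vee\rangle\le0$ for $j\ne i$. Applied to $\mu+\beta$ and
$\mu+\beta'$, this must give $\mu$, by minimality.\done

The shape of the Dynkin diagram enters through the next lemma.

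\begin{lemma}\label{roots}
Let $\mu$ be dominant, $K\subset\Cov(\mu)$, and $\gamma$ a positive root. Then
$\langle\mu+\beta_K,\gamma^\vee\rangle\le-2$ if and only if
$$\mu\mbox{ is branched},\qquad\gamma=\alpha_c,\qquad
\beta_1,\beta_2,\beta_3\in K,\qquad\alpha_c\notin K,$$
and then the pairing equals $-2$. If $\mu$ is branched, each root of $\Cov(\mu)$
other than $\beta_1,\beta_2,\beta_3,\alpha_c$ has support disjoint from $c$ and its
neighbours.
\end{lemma}

\proof
Suppose that the pairing is $\le-2$. Put
$m_\beta=-\langle\beta,\gamma^\vee\rangle$ and $K_-=\{\beta\in K\mid m_\beta>0\}$.
By Lemma \ref{lattice}(ii), the set $K_-\cup\{\gamma\}$ consists of positive roots
with pairwise non-positive inner products. So it is a base of a finite root
system. At most three edges, counted with multiplicity, meet at a node of a Dynkin
diagram. Hence $\sum_{K_-}m_\beta\le3$. For $\beta\in K_-$ the weight $\mu+\beta$
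is dominant, so $\langle\mu,\gamma^\vee\rangle\ge m_\beta\ge1$. The inequality
$$\langle\mu,\gamma^\vee\rangle-\sum_{\beta\in K_-}m_\beta\le-2$$
now forces $\langle\mu,\gamma^\vee\rangle=1$, $|K_-|=3$ and $m_\beta=1$ for
$\beta\in K_-$.

It follows that the support of $\gamma$ has exactly one node $c$ with
$\langle\mu,\alpha_c^\vee\rangle\ne0$, and that
$\langle\mu,\alpha_c^\vee\rangle=1$. Let $\beta\in K_-$. Dominance of $\mu+\beta$
gives $\langle\beta,\alpha_c^\vee\rangle\ge-1$, and
$\langle\beta,\alpha_i^\vee\rangle\ge0$ at the other nodes $i$ of the support of
$\gamma$. The coefficient of $\alpha_c^\vee$ in $\gamma^\vee$ is $1$, and
$m_\beta=1$, so all these inequalities are equalities. In particular the support
of $\beta$ contains a neighbour of $c$. The three supports being disjoint, $c$ has
three neighbours and $\mu$ is branched.

The diagram is therefore of type $D$ or $E$, and the support of each
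$\beta\in K_-$ contains exactly one neighbour $j$ of $c$. So this support is a
path, and $\beta$ is the sum of the simple roots along it. The path does not
contain $c$, since then $\langle\beta,\alpha_c^\vee\rangle$ would be $1$. Thus it
ends at $j$, and $\langle\beta,\alpha_j^\vee\rangle>0$. Hence $j$ is not in the
support of $\gamma$. This holds for all three neighbours, so $\gamma=\alpha_c$.

For any branched $\mu$ the above applies to $K=\{\beta_1,\beta_2,\beta_3\}$ and
$\gamma=\alpha_c$. Any other root of $\Cov(\mu)$ has connected support avoiding
the neighbours of $c$. So it is either $\alpha_c$, or its support avoids $c$ too
and it is orthogonal to $\alpha_c$. The remaining assertions follow.\done

Let $S$ be a set of positive roots with pairwise disjoint supports. The monomials
$\xi^\beta$, $\beta\in S$, involve disjoint sets of variables, so they form a
regular sequence. Their Koszul complex, twisted by $\cO(\eta)$, has the term
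$\bigoplus_{K\subset S,\,|K|=j}\cO(\eta+\beta_K)$ in degree $-j$. It resolves the
restriction of $\cO(\eta)$ to their zero scheme $\tN_S$. We obtain a spectral
sequence, graded by codegree,
\begin{equation}\label{ss}
E_1^{-j,\,i}=\bigoplus_{K\subset S,\,|K|=j}\sH^i(\eta+\beta_K)\ \Longrightarrow\
\sH^{i-j}\bigl(\cO(\eta)|_{\tN_S}\bigr).
\end{equation}
Its abutment vanishes in negative degrees. Write $\Kos(\eta,S)$ for the row $i=0$,
a chain complex with $j$-th term $\bigoplus_{|K|=j}C(\eta+\beta_K)$.

\begin{lemma}\label{acyclic}
If all the weights $\eta+\beta_K$, $K\subset S$, are admissible, then
$H_j\Kos(\eta,S)=0$ for $j>0$, and $H_0\Kos(\eta,S)$ has Poincar\'e polynomial
$P_\eta^{\,S}$.
\end{lemma}

\proof
By Theorem \ref{broer}(i) only the row $i=0$ of (\ref{ss}) is non-zero. So $H_j$
is the abutment in degree $-j$. The Poincar\'e polynomial follows from
(\ref{euler}).\done

\begin{proposition}\label{homology}
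Let $\mu$ be dominant. The homology groups $H_0$ and $H_1$ of
$\Kos(\mu,\Cov(\mu))$ have Poincar\'e polynomials $a_\mu$ and $b_\mu$. All the
other homology groups vanish.
\end{proposition}

\proof
If $\mu$ is not branched, apply Lemmas \ref{roots} and \ref{acyclic}.

Let $\mu$ be branched, and put $R=S(\mu)\setminus\{\alpha_c\}$. By Lemma
\ref{roots}, the non-admissible weights occurring in the spectral sequence
(\ref{ss}) for $(\mu,\Cov(\mu))$ are
$$\eta_K=\mu+\beta_1+\beta_2+\beta_3+\beta_K=\mu'+\beta_K-\alpha_c,
\qquad K\subset R .$$
Each of them pairs to $-2$ with $\alpha_c^\vee$, and to at least $-1$ with all the
other positive coroots. The reflection $s_c$ permutes those other coroots. So
$s_c\eta_K=\eta_K+2\alpha_c$ is admissible, and so is the midpoint
$\eta_K+\alpha_c$.

Apply the exact sequence
$$0\to\cO(\eta+\alpha_c)\stackrel{\xi_c}{\longrightarrow}\cO(\eta)\to
\cO(\eta)|_{D_c}\to0$$
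with $\eta=\eta_K$. For $i\ge1$ we get
$$\sH^i(\eta_K)\simeq\sH^i\bigl(\cO(\eta_K)|_{D_c}\bigr)\simeq
\sH^{i-1}\bigl(\cO(\eta_K+\alpha_c)|_{D_c}\bigr).$$
The second isomorphism is relative duality for the $\mathbb P^1$-bundle $D_c$, on
whose fibers $\cO(\eta_K+\alpha_c)$ is trivial. It preserves the polynomial
degree, so codegree $d+1$ on the left corresponds to codegree $d$ on the right. It
commutes with multiplication by $\xi^\beta$ for $\beta\in R$: as $\beta$ is
orthogonal to $\alpha_c$, this section is pulled back from the base of the bundle.
The same exact sequence with $\eta=\eta_K+\alpha_c$ now gives
$$\sH^1(\eta_K)\simeq C(\mu'+\beta_K)\,/\,C(\mu'+\beta_K+\alpha_c),\qquad
\sH^i(\eta_K)=0\quad(i\ge2).$$
Thus the rows $i\ge2$ of (\ref{ss}) vanish. The row $i=1$ is quasi-isomorphic to
$\Kos(\mu',S(\mu))$, moved three columns to the left and with codegree raised by
one. The roots in $S(\mu)$ have disjoint supports by Lemma \ref{roots}, and we have
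just seen that all the weights in this complex are admissible. By Lemma
\ref{acyclic}, the only non-zero $E_2$-term in the row $i=1$ is $E_2^{-3,1}$, and
its Poincar\'e polynomial is $b_\mu$.

The only differential left is $d_2:E_2^{-3,1}\to E_2^{-1,0}$. Since the abutment
vanishes in negative degrees, $d_2$ is an isomorphism and $E_2^{-j,0}=0$ for
$j\ge2$. This determines $H_j$ for $j\ge1$. Finally, $H_0=E_2^{0,0}$ is the whole
abutment. So its Poincar\'e polynomial is the Euler characteristic of $E_1$, which
is $a_\mu$ by (\ref{euler}).\done

\noindent
{\textbf{Proof of Theorem \ref{mainthm}.}}
Non-negativity follows from Proposition \ref{homology}. By a {\it system} we mean
a family of finite dimensional vector spaces $M(\mu)$, indexed by dominant weights
and zero unless $\mu\le\lambda$, with compatible maps $M(\nu)\to M(\mu)$ for
$\mu\le\nu$. Systems are modules over the incidence algebra of a finite poset. The
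indecomposable projective ones are the systems $\Pi_\nu$, $\nu\le\lambda$, with
$\Pi_\nu(\mu)=\C$ for $\mu\le\nu$ and $\Pi_\nu(\mu)=0$ otherwise. The spaces
$C_d(\mu)$, with their inclusions, form a system $C_d$.

For a system $M$ let $\Kos_\mu M$ be the complex with $j$-th term
$$\bigoplus_{K\subset\Cov(\mu),\,|K|=j}M\bigl((\mu+\beta_K)^*\bigr)$$
and with the Koszul differential. It is an exact functor of $M$. By Lemma
\ref{lattice}(i), $\Kos_\mu C_d$ is the codegree $d$ part of
$\Kos(\mu,\Cov(\mu))$.

If $\mu\not\le\nu$, then $\Kos_\mu\Pi_\nu=0$. If $\mu\le\nu$, then by Lemma
\ref{lattice}(ii) we have $(\mu+\beta_K)^*\le\nu$ if and only if
$\mu+\beta\le\nu$ for each $\beta\in K$. So $\Kos_\mu\Pi_\nu$ is the augmented
chain complex of the simplex with vertex set
$\{\beta\in\Cov(\mu)\mid\mu+\beta\le\nu\}$, and this set is empty only for
$\mu=\nu$. Hence $\Kos_\mu\Pi_\nu$ is acyclic for $\nu\ne\mu$, and is $\C$ in
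degree $0$ for $\nu=\mu$. The differentials of a minimal projective resolution
have no component $\Pi_\mu\to\Pi_\mu$. It follows that $\dim H_j\Kos_\mu M$ is the
multiplicity of $\Pi_\mu$ in the $j$-th term of the minimal projective resolution
of $M$. By Proposition \ref{homology}, the minimal resolution of $C_d$ is
\begin{equation}\label{resolution}
0\to\bigoplus_\mu\Pi_\mu^{\oplus b_{\mu,d}}\to
\bigoplus_\mu\Pi_\mu^{\oplus a_{\mu,d}}\to C_d\to0 .
\end{equation}

Give the set of dominant $\mu\le\lambda$ the topology whose open sets are the
upward closed ones. For a system $M$, the dual spaces $M(\mu)^*$ are the stalks of
a sheaf on this finite space. Let $M^\sharp$ be its pull-back under the continuous
map from $X_\lambda$ that sends $\OO_\mu$ to $\mu$. The contravariant functor
$M\mapsto M^\sharp$ is exact, and $\Pi_\mu^\sharp=\C_{X_\mu}$.

The inclusion $C_d\subset\Pi_\lambda\otimes\IH^{2n-2d}(X_\lambda)$ presents
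$C_d^\sharp$ as a quotient of the constant sheaf with fiber
$\IH^{2d}(X_\lambda)$. By Proposition \ref{stalk}, $\cH^{2d}\cL$ is a quotient of
the same constant sheaf, and the two kernels have the same stalks. Therefore
$C_d^\sharp\simeq\cH^{2d}\cL$, and (\ref{resolution}) yields an exact sequence of
sheaves
\begin{equation}\label{sheaves}
0\to\cH^{2d}\cL\to\bigoplus_\mu\C_{X_\mu}^{\oplus a_{\mu,d}}\to
\bigoplus_\mu\C_{X_\mu}^{\oplus b_{\mu,d}}\to0 .
\end{equation}
These sheaves are even, so taking cohomology gives a short exact sequence. By
Proposition \ref{stalk}, formula (\ref{grd}) applies to $\cL$, and it identifies
the first term with $\gr_dV_\lambda$.\done

For $d=0$ the left term of (\ref{sheaves}) is $\C_{X_\lambda}$. By minimality of
(\ref{resolution}), the only non-zero multiplicity is then $a_{\lambda,0}=1$, as
stated in \S\ref{main}.

\medskip\noindent
{\textbf{Proof of Corollary \ref{criterion}.}}
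Theorem \ref{mainthm} shows that (c) implies (a). Assume (a), and take for the
$v_j$ homogeneous lifts of the units of the summands $H^\bullet(X_{\mu_j})$. Then
the maps from $U$ to $H^\bullet(Y_j)$ and to $H^\bullet(X_{\mu_j})$ have the same
kernel. The kernel of restriction to a closed union of cells is the annihilator of
the homology classes of its cells, so it determines that union. Hence
$Y_j=X_{\mu_j}$, which is (b).

Assume (b). By Proposition \ref{stalk} each $Y_j$ is a union of $G[[z]]$-orbits,
so $Y_j=X_{\mu_j}$ for some $\mu_j$. The annihilators of the stalks of the sheaves
$\cF_j$ of \S\ref{proof1} filter $C_d$ by subsystems, with subquotients
$\Pi_{\mu_j}$. So $C_d$ is projective. As (\ref{resolution}) is minimal, (c)
follows.

If there is no branch node, (c) is vacuous. If $c$ is a branch node with
neighbours $1,2,3$, let $\lambda$ be the sum of the fundamental weights at these
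three nodes, and put $\mu=\lambda-\alpha_c-\alpha_1-\alpha_2-\alpha_3$. Then $\mu$
and the three weights $\mu+\alpha_k$ are dominant, and
$\langle\mu,\alpha_c^\vee\rangle=1$. So $\mu$ is branched, with $\mu'=\lambda$, and
$b_\mu=t\,P_\lambda=t\neq0$.\done

\noindent
{\textbf{Proof of Corollary \ref{atomic}.}}
Evaluate (\ref{resolution}) at $\nu$ and take dimensions. By Theorem
\ref{broer}(i) and (\ref{euler}), this gives
$P_\nu=\sum_{\mu\ge\nu}(a_\mu-b_\mu)$. Now put $t=q^{-1}$ and multiply by
$q^{\hgt(\lambda-\nu)}$.\done

\section{Arbitrary Schubert varieties.}\label{arbitrary}

Limits of single weight spaces under $\exp(se)$ were introduced by Brylinski
\cite{Bry}, and related to equivariant localization in \cite{G2}. We apply the
same idea to sums of weight spaces.

We need the following form of the geometric Satake isomorphism, see \cite{G2} and
\cite[Lemma 2.2 and \S5]{YZ}. Identify the Lie algebra of $T$ with $\hd$ by a
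suitably scaled invariant form. There is an isomorphism of $\C[\hd]$-modules
$$H^\bullet_T(X_\lambda,\cL)\simeq V_\lambda\otimes\C[\hd],$$
which reduces at $0\in\hd$ to the identification used above. Under it, the
equivariant first Chern class of the determinant line bundle acts on the fiber at
$y\in\hd$ by the element $e+y\in\gd$. The restriction of this class to the fixed
point $z^\nu$ is the function $\nu(y)$.

\begin{proposition}\label{limit}
The map $V_\lambda=H^\bullet(X_\lambda,\cL)\to H^\bullet(Z,\cL)$ is onto, with
kernel $N_Z$.
\end{proposition}

\proof
As in \S\ref{proof1}, the groups $H^\bullet_c(X_\lambda\setminus Z,\cL)$,
$H^\bullet(X_\lambda,\cL)$ and $H^\bullet(Z,\cL)$ vanish in odd degrees. So they
form a short exact sequence. For the same reason their $T$-equivariant versions
form a short exact sequence of free $\C[\hd]$-modules, whose fiber at $0$ is the
non-equivariant sequence. The first module is thus a subbundle $\{N_y\}$ of the
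trivial bundle $V_\lambda\times\hd$, and $N_0$ is the kernel in question.

Let $y$ be generic. By the localization theorem, the eigenvalues of $e+y$ on $N_y$
are among the numbers $\nu(y)$ with $z^\nu\notin Z$, and those on $V_\lambda/N_y$
are among the $\nu(y)$ with $z^\nu\in Z$. For regular $y$ there is a unique
$u_y\in\exp(\n)$ with $e+y=\Ad(u_y)y$. Since a generic $y$ separates the weights
of $V_\lambda$, we get
$$N_y=u_y\cdot\bigoplus_{z^\nu\notin Z}V_\lambda(\nu).$$
By continuity this holds for all regular $y$. For $y=-h/(2s)$ we have
$u_y=\exp(se)$. Letting $s\to\infty$ gives $N_0=N_Z$.\done

\noindent
{\textbf{Proof of Theorem \ref{schubert}.}}
By Proposition \ref{limit}, $N_Z$ is a graded $U$-submodule and
$V_Z\simeq H^\bullet(Z,\cL)$. The complex $\cL|_Z$ satisfies the assumptions of
Theorem \ref{general}, by Proposition \ref{stalk}. So (\ref{grd}) gives
$\gr_dV_Z\simeq H^\bullet(Z,\cH^{2d}\cL)$. Restricting (\ref{sheaves}) to $Z$ and
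taking cohomology, we obtain the exact sequence. For $d=0$ we get an isomorphism
of $U$-modules $U\cdot v_Z\simeq H^\bullet(Z)$. Hence $\Ann_U(v_Z)$ is the kernel
of the surjective algebra map $U\to H^\bullet(Z)$.\done

\end{document}
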